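# Proper {−1,1}-edge-weightings of bipartite multigraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madarasi characterized the trees that have no proper $\{a,b\}$-edge-weighting. For $ab(a+b)\ne0$, Madarasi and Szeidemann extended this to all bipartite multigraphs. For opposite weights, $a+b=0$, characterizations were known only for trees and for 2-connected bipartite graphs. We settle the opposite-weight case for all bipartite multigraphs. The characterization is explicit and can be tested in linear time. It completes the classification of bipartite multigraphs for every pair of distinct nonzero real weights.

## 1. Introduction

Graphs are finite and may have parallel edges. An edge-weighting is *proper* if adjacent vertices have different sums of incident weights. Pairs of distinct real weights $a,b$ fall into three regimes: $ab(a+b)\neq0$, $ab=0$, and $a+b=0$. The last regime scales to $\{-1,1\}$. We call a graph *bad* if it has no proper $\{-1,1\}$-edge-weighting.

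### Previous results

Madarasi [5] classified the trees in all three regimes. Let $\mathcal C$ be the family of trees in which every degree is 1 or 3 and the vertices of degree 3 induce a subgraph with a perfect matching. In particular, $K_2\in\mathcal C$. We use the following part of his theorem.

**Theorem A** ([5]). *A tree is bad if and only if it belongs to $\mathcal C$.*

Beyond trees, the best known results are as follows.

- For $ab(a+b)\ne0$, Madarasi and Szeidemann [7] proved that the connected bipartite obstructions are exactly the *odd multi-cacti*. This extends a theorem of Thomassen, Wu and Zhang [9]. Odd multi-cacti have no cut vertex and are obstructions for every pair of weights.
- For $ab=0$, Lyngsie [4] proved the same characterization for bridgeless bipartite graphs.
- For $a+b=0$, Bensmail, Mc Inerney and Lyngsie [2] proved it for 2-connected bipartite graphs. They also described the bad trees recursively. The general connected case was left open.

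Without bipartiteness, the problem is NP-complete for every pair of distinct integers, even on cubic planar graphs [6].

### New results

A *bridge tree* of $G$ is a component, with at least one edge, of the forest formed by the bridges of $G$. An *odd cactus* is a connected graph in which every edge lies on exactly one cycle and every cycle is odd. Loops count as cycles of length 1, and a single vertex is an odd cactus.

A *pairing* of a bipartite graph partitions the vertices incident with no bridge into pairs, each with one vertex on each side. The pairs and the bridge trees are the *cells*. The *quotient* $Q$ is obtained by contracting all bridges and identifying the two vertices of each pair. Edges inside a pair become loops.

**Theorem 1.** *A connected bipartite multigraph $G$ is bad if and only if it has a pairing such that the following hold.*

- **(A)** *Every bridge tree belongs to $\mathcal C$.*
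- **(B)** *The quotient $Q$ is an odd cactus.*
- **(C)** *For each pair $\{p,q\}$ of the pairing with $p,q$ nonadjacent, exactly three components of $G-p-q$ are adjacent to both $p$ and $q$. Each such pair also has a* ring: *a cycle through $p$ and $q$ whose other vertices are each incident with exactly one bridge. The rings can be chosen pairwise vertex-disjoint.*

For trees this is Theorem A. Nonadjacent pairs do occur. Join two vertices by three paths of length 3 and attach a leaf to each of the six inner vertices. The resulting graph is bad, and its quotient consists of three triangles sharing a vertex.

**Corollary 2.**

1. *Whether a bipartite multigraph is bad can be decided in time $O(|V|+|E|)$. Together with [7], this gives a polynomial decision algorithm on bipartite multigraphs for every fixed pair of distinct nonzero real weights.*
2. *A bad connected bipartite multigraph has no three vertices that are pairwise joined by three edge-disjoint paths. In particular, it has no $K_4$ minor.*
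3. *Every simple bipartite graph of minimum degree at least 3 has a proper $\{a,b\}$-edge-weighting for all distinct reals $a,b$.*

We do not settle the regime $ab=0$ for bipartite graphs that have both bridges and cycles.

The basic idea is to separate neighbours by a parity invariant and to confine all possible conflicts to the edges at one extremal vertex. It comes from [9] and is also used in [2, 4, 7]. We apply it to a more general problem on 2-connected graphs, which accounts for everything attached to a block and allows induction.

**Notation.** Edge weights are called *signs*. The sum $s(v)$ at a vertex is its *value*, and a *conflict* is an edge whose ends have equal values. We write $\operatorname{side}(v)=\pm1$ for the side containing $v$, and $\delta(D)$ for the set of *boundary edges* leaving a vertex set $D$. A graph is *2-connected* if it is connected, has at least two edges, and has no cut vertex. A *block* is a maximal 2-connected subgraph, so bridges are not blocks. Two parallel edges form a cycle.

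## 2. Sufficiency

Assume (A)–(C), fix disjoint rings, and suppose that $G$ has a proper weighting. We use a counting argument in the spirit of the charging argument in [5].

Let $P$ be a cell. Every other cell lies in one component of $G-P$. For a nonadjacent pair, this holds because its ring meets $P$ in at most one vertex. Hence the components of $G-P$ correspond to the non-loop cycles of $Q$ through $P$. If $P$ is a bridge tree, then $Q$ has no loop at $P$, and the two edges at $P$ of any cycle of $Q$ end at the same vertex of $P$. Otherwise a bridge would lie on a cycle of $G$.

Orient positive edges from side $+1$ to side $-1$, and negative edges the other way. A cycle of $Q$ *turns* at one of its vertices if its two edge-ends there both point in or both point out. Otherwise it *passes*. Every cycle turns an even number of times. Let $t(P)$ be the number of cycles turning at $P$.

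A passing cycle whose two edges meet at one vertex of $G$ contributes 0 to its value. A passing cycle with one edge-end at each vertex of a pair contributes equally to both values. Therefore $t(P)\ge1$ for every adjacent pair. By (A) and Theorem A, also $t(P)\geq 1$ for every bridge tree.

Let $P=\{p,q\}$ be a nonadjacent pair with $t(P)=0$. Its ring consists of two $p$–$q$ paths, called *arcs*, and each arc is a cycle of $Q$. We claim that one of the following holds.

- (α) One of the arcs passes at the cell of one of its inner vertices.
- (β) At some inner vertex $u$ of an arc, at least two cycles turn with their edges ending at $u$.

Suppose neither holds. Then the arcs have constant signs $\sigma_1,\sigma_2$, and the inner vertices of arc $i$ have values in $\{\sigma_i,3\sigma_i\}$. These values alternate along the arc. The number of inner vertices is even and positive, so the first and last take different values. By (C),
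$$s(p)=s(q)=\sigma_1+\sigma_2+\sigma_3$$
for some sign $\sigma_3$. This number lies in $\{\sigma_1,3\sigma_1,\sigma_2,3\sigma_2\}$, so there is a conflict. The claim follows.

Among the nonadjacent pairs with $t(P)=0$, let $h$ satisfy (α). For each of the others, mark a vertex $u$ as in (β). The marked vertices are distinct because the rings are disjoint. A bridge tree with $j$ marked vertices has $t\ge\max(1,2j)\ge1+j$. Thus
$$\sum_P t(P)\ge |V(Q)|-h.$$
On the other hand, an odd cycle $C$ turns at most $|C|-1$ times. An arc as in (α) passes at least twice, so it turns at most $|C|-3$ times. In a cactus, $\sum_C(|C|-1)=|V(Q)|-1$. Hence
$$\sum_P t(P)\le |V(Q)|-1-2h,$$
a contradiction. ∎

## 3. Types and networks

The *type* of a vertex $v$ with integer value $s(v)$ is
$$\tau(v)=\operatorname{side}(v)\,(-1)^{\lfloor s(v)/2\rfloor}.$$
The ends of a conflict have different types. Changing a value by 2 changes the type.

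A *network* is a connected bipartite graph with four kinds of vertices. A *weighting* gives each edge a sign and each vertex a value, subject to the following rules. Here $r(v)$ and $\varepsilon(v)$ are the sum and the product of the signs at $v$.

- A *plain* vertex has $s(v)=r(v)$.
- A *special* vertex has $s(v)\in r(v)+A_v(\varepsilon(v))$. Here $A_v(1)$ and $A_v(-1)$ are given finite sets of integers, and all elements of their union are congruent modulo 4. Each set is $\{0\}$ or has at least two elements. We require the largest possible $|s(v)|$ to exceed $\max(d(v),3)$.
- A *tight* vertex has degree 2, its two edges have the same sign $\sigma$, and $s(v)\in\{\sigma,3\sigma\}$.
- A *free* vertex has degree 2, its two edges have the same sign, and $s(v)$ is an arbitrary integer.

A network is *bad* if every weighting has a conflict. Conflicts at a free vertex can always be removed by changing its value. An ordinary graph is a network whose vertices are all plain.

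Plain and special vertices are called *main*. The *reach* of a main vertex is the largest possible $|s(v)|$. At a main vertex, $\varepsilon(v)=\kappa_v\tau(v)$ for a constant $\kappa_v=\pm1$. For a plain vertex,
$$\kappa_v=\operatorname{side}(v)(-1)^{\lfloor d(v)/2\rfloor}.$$
Put $\kappa_v=1$ at tight and free vertices; their types can be chosen at will. Let $\kappa(D)=\prod_{v\in D}\kappa_v$, and let $m(D)$ be the number of main vertices in $D$.

A *weighting of $D$* assigns values to the vertices of $D$ and signs to all edges meeting $D$. It is *proper* if no edge inside $D$ is a conflict. It is *uniform* if all vertices of $D$ have the same type. Uniform weightings are proper.

**Lemma 3.** *Let $D$ be a connected vertex set, with types prescribed on $D$ and signs prescribed on $\delta(D)$. A corresponding weighting exists if and only if the product of the boundary signs equals $\kappa(D)$ times the product of the types of the main vertices of $D$. For a uniform weighting of type $\tau$, the required product is $\kappa(D)\tau^{m(D)}$.*

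*Proof.* The requirements amount to prescribing every $\varepsilon(v)$. In $\prod_{v\in D}\varepsilon(v)$ each inner edge occurs twice, which proves necessity. For sufficiency, take a rooted spanning tree of $D$ and sign the other inner edges arbitrarily. Working from the leaves, use each parent edge to correct $\varepsilon$ at the child. The product condition makes the root correct. ∎

Suppose the product condition holds for $D$, and we have already weighted a subset $S$ with its prescribed types. Then the condition holds for $D\setminus S$. So the weighting extends whenever $D\setminus S$ is connected.

A bad network has no uniform weighting. Therefore
$$m(V)\text{ is even}\quad\text{and}\quad\kappa(V)=-1. \tag{1}$$
It follows that every assignment of types with an odd number of main vertices of each type can be realized.

A *twin pair* in a 2-connected network consists of plain vertices $p,q$ on opposite sides, of equal degree $k\ge3$, with the following property. Every component $D$ of $V\setminus\{p,q\}$ has exactly one edge to $p$ and one to $q$, has even $m(D)$, and has $\kappa(D)=1$. These components are the *strands*. Given equal boundary signs, a strand has uniform weightings of both types. Note that $q$ is the only vertex joined to $p$ by three edge-disjoint paths.

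**Lemma 4.** *Let $D$ be a strand of a twin pair $\{p,q\}$, and give its two boundary edges opposite signs. For any integers $x,y$, the set $V\setminus D$ has a proper weighting with these boundary signs, $s(p)\ne x$ and $s(q)\ne y$.*

*Proof.* There are $k-1$ other strands or $pq$-edges. Give each the same sign at both ends. The sum of these $k-1$ signs takes $k\ge3$ values, and at most two are excluded by $x$ and $y$. Since $|s(p)-s(q)|=2$, the vertices $p,q$ have the same type. Weight the other strands uniformly with that type. ∎

Our main task is to find a twin pair in every bad 2-connected network other than a cycle. The next section handles maximum degree 3.

## 4. Cubic models

A *model* is a 2-connected loopless cubic graph $H$ whose vertices are divided into two sides. Edges within a side are allowed. Each edge $e$ has a *twist* $\kappa(e)=\pm1$ and a label R, L or F. It is *twisted* if $\kappa(e)=-1$.

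A *signing* gives the two halves of each edge $e$ signs with product $\kappa(e)$. The value $s(v)$ is the sum of the three signs at $v$, and types are defined as before. The *state* of a half-edge of sign $\sigma$ at $v$ is $\sigma s(v)\in\{3,1,-1\}$. The labels have the following meaning.

- An R-edge is untwisted and joins opposite sides. It is a conflict if its two states are equal.
- An L-edge is untwisted and lies within a side. It is a conflict if its two states are 1 and 3.
- An F-edge has arbitrary twist and ends. It is never a conflict.

A signing is *proper* if it has no conflict, and the model is *bad* if it has no proper signing. The ends of a conflict again have different types. On a given edge, each state conflicts with at most one state. Negating all signs preserves all states.

Put $\kappa_v=-\operatorname{side}(v)$, and include in $\kappa(D)$ the twists of the edges inside $D$. Then Lemma 3 and (1) hold with $m(D)=|D|$, where boundary signs are read on the half-edges at $D$. We use two more facts.

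- **(S1)** A half-edge of sign $\sigma$ at $v$ has state 1 exactly when the other two signs at $v$ differ. Equivalently, $\sigma\operatorname{side}(v)\tau(v)=1$.
- **(S2)** Negating all signs on a cycle preserves all types. At each vertex of the cycle, it exchanges the states 3 and $-1$ on the half-edge not in the cycle.

**Lemma 5.** *Let $H$ be a 3-edge-connected model with $\kappa(V)=-1$.*

(a) *If $|V|\ge4$, then $H$ has a proper signing.*

(b) *Let $f=cd$ be an L-edge. Call a signing $f$-proper if no edge other than $f$ is a conflict. Then some $f$-proper signing gives $c$ and $d$ the same type, or two $f$-proper signings differ in the state of a half-edge of $f$.*

*Proof.* If $|V|=2$ in (b), exactly one edge is twisted. Make $f$ positive and the other untwisted edge negative. The two ways of signing the twisted edge give the values $(1,-1)$ and $(-1,1)$. Both signings are $f$-proper, as required.

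Now let $|V|\ge4$. Then $H$ is simple. Every nonempty vertex set with at most five boundary edges is connected.

**Openings.** An *opening* at $v$ is a choice of the three signs at $v$ of one of two forms:

- all are positive, and $v$ has no L-edge;
- exactly one is negative, and no positive one lies on an R-edge.

A neighbour is *pinned* if it is joined to $v$ by an R-edge or a positive L-edge. At each pinned neighbour $w$, make the other two half-edges negative. Then $(s(v),s(w))$ is $(3,-1)$ or $(1,-3)$ on an R-edge, and $(1,-1)$ on an L-edge. So no edge at $v$ is a conflict, and every pinned vertex has the type $\tau$ opposite to that of $v$.

The opening *succeeds* if these signs extend to a signing in which every vertex except $v$ has type $\tau$. Such a signing is proper.

If at most two neighbours are pinned, the remaining vertices form a set with at most five boundary edges. By Lemma 3, **the opening then succeeds unless a twisted edge joins two pinned vertices.** At a vertex with an F-edge $e$, the following openings are available.

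| Other two labels | Negative half-edge | State on $e$ | Pinned vertices |
|---|---|---|---|
| RR | none | $3$ | 2 |
| RL | the R-edge | $1$ | 2 |
| LL | an L-edge | $1$ | 1 |
| LL | $e$ | $-1$ | 2 |
| RF | none, or the R-edge | $3$, or $1$ | 1 |
| LF or FF | $e$, or another edge | $-1$, or $1$ | at most 1 |

**Claim 1.** *If $H$ has an F-edge, some opening at an end of an F-edge succeeds.*

Suppose not. By the table, each end $v$ of an F-edge has exactly one F-edge $vy$ and at least one R-edge. Its other neighbours $w_1,w_2$ are joined by a twisted edge, which must be an F-edge. Applying this to $w_1$ and $w_2$ shows that both are adjacent to $y$ and that $vy$ is twisted. Thus $H=K_4$, with two twisted edges.

The remaining 4-cycle has an even number of R-edges and no two consecutive L-edges. It reads RRRR or RLRL. Each side therefore has two vertices, and $\kappa(V)=1$. This contradiction proves Claim 1.

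**Blocked vertices.** Suppose that $H$ has no F-edge. An LLL vertex has an opening with two pinned neighbours, which succeeds. An RRR or RLL vertex $v$ has a unique opening, and all its neighbours $w_1,w_2,w_3$ are pinned. Call $v$ *blocked* if this opening fails.

Let $v$ be blocked. The set $V\setminus\{v,w_1,w_2,w_3\}$ has at most six boundary edges. So it has exactly two components $D_1,D_2$, each with three boundary edges, and both violate the product condition of Lemma 3. Each $w_i$ has one edge to each $D_j$, since otherwise some $D_j\cup\{w_i\}$ would have only two boundary edges. Each $D_j$ has odd order. Hence boundary product $+1$ allows a uniform signing of $D_j$ of type $\tau$, and boundary product $-1$ allows one of type $-\tau$.

Suppose $|D_1|>1$. By 3-edge-connectivity, the neighbours $a_i\in D_1$ of the vertices $w_i$ are distinct. Deleting one or two of them from $D_1$ leaves a connected set, because that set has at most five boundary edges. The same holds for $D_2$ if $|D_2|>1$. This has two consequences.

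- **(B1)** If $|D_1|>1$, then in signing $D_1$ uniformly we may make both inner edges positive at up to two of the $a_i$, provided this gives them the required type.
- **(B2)** If some $D_j$ has more than one vertex, no $w_i$ is blocked. Indeed, deleting $w_i$ and its neighbours leaves a connected graph.

**Claim 2.** *Suppose $H$ has no F-edge, and $v$ is a blocked RLL vertex with R-neighbour $w_1$. Then some proper signing gives $v$ and $w_3$ the same type.*

First suppose $w_1$ is RRR. If it is not blocked, use its opening. Otherwise both $D_j$ are single vertices by (B2). They lie on the side of $v$, so $w_2$ is LLL, and we use an opening at $w_2$.

Otherwise $w_1$ has an L-edge, say to $D_1$. Sign the edges from $(w_1,w_2,w_3)$ as follows:
$$\text{to }v:\ (+,-,-),\qquad \text{to }D_1:\ (-,+,+),\qquad \text{to }D_2:\ (+,-,-).$$
Compared with the failed opening, the sign product changes at $v$ but at no $w_i$. So we can give $D_1$ type $-\tau$ and all other vertices type $\tau$. Only edges of $\delta(D_1)$ can be conflicts, and each has state $-1$ at $w_i$. The L-edges among them are therefore harmless.

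If $D_1$ is a single vertex, its edges to $w_2,w_3$ have state 1 there, and we are done. Otherwise, for each $i\in\{2,3\}$ such that $w_ia_i$ is an R-edge, use (B1) to make $s(a_i)=3$. Since $s(w_i)=-1$, this gives $a_i$ the required type and avoids the conflict. This proves Claim 2.

**Proof of (a).** By Claims 1 and 2, we may assume that every vertex is RRR or RRL.

If all are RRL, make the L-edges within one side negative and all other edges positive. That side has value 1 and the other has value 3. There is no conflict.

Otherwise let $v$ be RRR. We may assume it is blocked. Suppose first that some $D_j$ has two L-edges in its boundary, say those from $w_1,w_2$ to $D_1$. Then $|D_1|>1$, since no vertex has two L-edges. Use the signs
$$\text{to }v:\ (-,-,-),\qquad \text{to }D_1:\ (-,+,+),\qquad \text{to }D_2:\ (+,-,-).$$
Again give $D_1$ type $-\tau$ and all other vertices type $\tau$. Every $w_i$ has value $-1$. By (B1), make both inner edges positive at $a_1$, and also at $a_3$ if $w_3a_3$ is an R-edge. The resulting values $s(a_1)=1$ and $s(a_3)=3$ have the required type. Every L-edge of $\delta(D_1)$ now has state $-1$ at one end, and the possible R-edge has states $-1$ and $3$. The signing is proper.

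In the remaining case at most two L-edges meet $\{w_1,w_2,w_3\}$, so some $w_i$ is RRR. If it were blocked, (B2) would make $D_1$ a single vertex on the side of $v$. With all signs negative, this vertex has value $-3$ and type $\tau$. This contradicts the failure of the product condition for $D_1$. So the opening at $w_i$ succeeds.

**Proof of (b).** Suppose (b) fails. At $c$ or $d$ we may treat $f$ as an F-edge, and a successful opening then gives an $f$-proper signing. The last two rows of the table show that neither $c$ nor $d$ has an actual F-edge. A successful opening at any other vertex would give $c,d$ the same type. By Claim 1, $H$ therefore has no F-edge.

Thus every opening in the table at $c$ or $d$, with $e=f$, succeeds. All $f$-proper signings have the same two states on $f$ and give $c,d$ different types. By (S1), exactly one of these states is 1, say the one at $c$. The table shows that the other two labels at $c$ are RL, and that the state at $d$ is not $-1$.

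Regard $f$ as an L-edge again. The RLL opening at $c$ would give state $-1$ at $d$, so $c$ is blocked. Claim 2, with $w_3=d$, gives a contradiction. ∎

A *twin pair* in a model consists of vertices $p,q$ on opposite sides such that:

- every $pq$-edge is untwisted;
- every component $D$ of $H-p-q$ has one edge $e$ to $p$ and one edge $e'$ to $q$, with $\kappa(e)\kappa(D)\kappa(e')=1$.

**Lemma 6.** *Every bad model has a twin pair.*

*Proof.* We use induction on $|V|$. By (1), $\kappa(V)=-1$.

If $H$ is 3-edge-connected, Lemma 5(a) shows that it has just two vertices $p,q$. Suppose they are on the same side. Then an odd number of edges are twisted. Order the edges so that the first two have equal twist, and use the signs $(+,-,+)$ at $p$. The values are $1$ and $-1$, and the signing is proper. So $p,q$ are on opposite sides, and zero or two edges are twisted. With two, making all signs at $p$ positive gives values $3$ and $-1$, again proper. Hence $\{p,q\}$ is a twin pair.

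Otherwise choose a smallest set $D$ with two boundary edges $cc'$ and $dd'$, where $c,d\in D$. Both $D$ and $D'=V\setminus D$ are connected and have even order. As $H$ has no bridge, $c\ne d$ and $c'\ne d'$. By minimality, adding an edge $f=cd$ to $H[D]$ gives a 3-edge-connected cubic graph $H_0$. In particular, $H[D]$ has a cycle through $c$ and $d$.

Fix boundary signs at $D$ with product $\kappa(D)$, so that both uniform types are available. Put
$$\theta=\operatorname{side}(c)\operatorname{side}(d)\kappa(D).$$
By (S1) and (S2), uniform signings of $D$ give the following pairs of boundary states at $(c,d)$.

- If $\theta=1$, we get $(1,1)$ and two more pairs, and the three pairs are distinct in each coordinate. Whatever the states at $c'$ and $d'$, one pair avoids both conflicts.
- If $\theta=-1$, we get $(1,3),(1,-1),(3,1),(-1,1)$. One pair avoids both conflicts, unless the states at $c'$ and $d'$ both conflict with state 1.

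Replace $D$ and its boundary edges by an edge $e=c'd'$ of twist $\kappa(cc')\kappa(D)\kappa(dd')$. We label $e$ in two cases.

- If $\theta=1$, or one of $cc',dd'$ is an F-edge, label it F.
- Otherwise, suppose $\kappa(D)=1$, so that $c,d$ are on opposite sides. Label $e$ R if $cc'$ and $dd'$ have the same label, and L otherwise. This agrees with the sides of $c',d'$. The exceptional states at $(c',d')$ are $(1,1)$ for RR, $(3,3)$ for LL, and $1,3$ in some order for mixed labels. Each is a conflict on $e$.

In both cases, every proper signing of the smaller model extends to $H$. So the smaller model is bad and has a twin pair. By the choice of the twist of $e$, this is also a twin pair of $H$.

It remains to exclude the case where $\kappa(D)=-1$, the vertices $c,d$ are on the same side, and neither boundary edge is an F-edge. Here $\kappa(D')=1$. Label $f$ with L and apply Lemma 5(b) to $H_0$. After negation we may assume that $f$ is positive in the signings obtained. Give both boundary edges this sign. Then $D'$ has uniform signings of both types. If $c,d$ have the same type, give that type to $D'$ and obtain a proper signing of $H$.

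Otherwise we have two signings with different states at, say, $d$. The vertex $c'$ lies on a cycle of $H[D']$, since otherwise one of its two edges in $H[D']$ would be a bridge of $H$. By (S1) and (S2), uniform signings of $D'$ give all three boundary states at $c'$. Choose one that conflicts on $cc'$ with neither of our two signings. At most one of the two then has a conflict on $dd'$. The other gives a proper signing of $H$, a contradiction. ∎

## 5. Bad 2-connected networks

We use Lovász's $(g,f)$-parity factor theorem [3] in the case where the upper bounds are arbitrarily large.

**Theorem B.** *Let $K$ be a graph and $g:V(K)\to\mathbb Z_{\ge0}$. For $T\subseteq V(K)$, let $o(T)$ count the components $C$ of $K-T$ for which $\sum_{x\in C}g(x)+e(C,T)$ is odd, where $e(C,T)$ is the number of edges between $C$ and $T$. There is a spanning subgraph $J$ with $d_J(x)\ge g(x)$ and $d_J(x)\equiv g(x)\pmod 2$ for all $x$ if and only if, for every $T$,*
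$$\operatorname{def}(T):=o(T)-\sum_{x\in T}\bigl(d_K(x)-g(x)\bigr)\le0.$$

Counting modulo 2 shows that $\operatorname{def}(T)\equiv\sum_{x\in V(K)} g(x)$ for every $T$.

**Lemma 7.** *Let $B$ be a bad 2-connected network whose maximum reach $M$ is at least 4. Then $B$ has a twin pair.*

*Proof.* Let $v$ be any main vertex of reach $M$. Fix its signs and its value so that $s(v)=\eta M$, where $\eta=\pm1$. Let $\tau$ be the type opposite to that of $v$. Let $W$ be the set of plain neighbours of $v$ that have degree $M$ and whose edges to $v$ all have sign $\eta$.

**Step 1: a deficient set.** We try to give every vertex of the connected graph $K=B-v$ type $\tau$. Let $J$ consist of the edges of $K$ of sign $-\eta$. The types prescribe the parity of each $d_J(x)$, and this parity is even on $W$. Put $g=2$ on $W$, and let $g\in\{0,1\}$ be the prescribed parity elsewhere. By (1) and Lemma 3 these parities are realizable, so $\sum g$ is even.

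Suppose $J$ exists as in Theorem B. Only edges at $v$ can be conflicts. No plain or tight neighbour has value $\eta M$. A special neighbour $x$ either has a choice of two values of type $\tau$, or has $|s(x)|\le d(x)<M$. So $B$ would have a proper weighting.

Hence some $T$ has $\operatorname{def}(T)\ge2$. Removing a vertex $x\notin W$ from $T$ lowers $o(T)$ by at most $d_K(x)$, and thus lowers the deficiency by at most $g(x)\le1$. By parity it does not lower it at all. So we may take $T\subseteq W$. The set $T$ is independent, and it is nonempty because $\operatorname{def}(\varnothing)=0$.

**Step 2: the structure around $v$.** Let $t=|T|$, and let $e$ be the number of edges between $v$ and $T$. Each component of $B-v-T$ has at least two boundary edges. Therefore
$$2\bigl((M-2)t-e+2\bigr)\le 2\,o(T)\le (Mt-e)+(d(v)-e).$$
This gives
$$M\le (M-4)t+4\le d(v)\le M.$$
Equality holds throughout. So $v$ is plain, and all its edges have sign $\eta$. Every component of $B-v-T$ is counted by $o(T)$ and has exactly two boundary edges.

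Replace each such component by an edge. We obtain a 2-connected $M$-regular graph on $T\cup\{v\}$ in which $v$ is adjacent to every other vertex. This graph is 3-edge-connected. Indeed, a set $A\subseteq T$ with at most two boundary edges has $|A|\le2$. The case $|A|=1$ is impossible, and $|A|=2$ would make $v$ a cut vertex or a vertex of degree 2.

Thus $T\cup\{v\}$ is an equivalence class of the relation "joined by three edge-disjoint paths in $B$", and $v$ is adjacent in $B$ to all its other members. Any $w\in T$ also has reach $M$, so the same holds for $w$. Since $T$ is independent, $T=\{w\}$.

As $v$ is plain, we may take $\eta=1$. We have shown that every vertex $v$ of reach $M$ has an adjacent *partner* $w$ with the following properties. Both are plain of degree $M$. Each component $D$ of $B-v-w$ has one edge to each of them. Since $D$ is counted by $o(\{w\})$, it has no uniform weighting of type $\tau$ with opposite boundary signs. Hence $\kappa(D)\tau^{m(D)}=1$, where $\tau$ is the type of the value $M$ at $w$. If every $m(D)$ is even, $\{v,w\}$ is a twin pair.

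**Step 3: odd components.** Suppose there is no twin pair. By (1), every pair of partners then has at least two components with odd $m(D)$. Choose $v,w$ and such a component $D$ with $|D|$ minimum.

No vertex $u\in D$ has reach $M$. Its partner $u'$ would also lie in $D$, and the connected set $V\setminus D$ would lie in one component of $B-u-u'$. Another component with odd $m$ would be a proper subset of $D$.

Make all edges at $v$ and $w$ positive, except the edge $vx$ with $x\in D$. Then $s(v)=M-2$ and $s(w)=M$, and both vertices have type $\tau$. Weight $D$ uniformly with type $-\tau$ and the other components with type $\tau$. Only the two boundary edges of $D$ can be conflicts.

Free neighbours cause no difficulty. Any other neighbour of $w$ in $D$ has value below $M$. If $x$ is tight, its value is negative. If $x$ is main, then either it has a choice of two values, or
$$s(x)=r(x)\le d(x)-2<M-2.$$
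So $B$ has a proper weighting, a contradiction. ∎

**Lemma 8.** *A bad 2-connected network $B$ with no twin pair is a cycle without special vertices. Its plain vertices induce a subgraph with a perfect matching.*

*Proof.* By Lemma 7, there are no special vertices and all degrees are at most 3.

Let $U$ be a component of the subgraph induced by the plain vertices of degree 2. If $|U|$ is odd, give $U$ one type and all other vertices the other type, using (1). Values in $U$ are even, while each neighbour outside $U$ is free or has an odd value. We obtain a proper weighting. So every such $U$ has even order. This proves the lemma if $B$ is a cycle.

Otherwise $B$ is a subdivision of a 2-connected cubic graph $H$. For an edge $e$ of $H$, let $I_e$ be the set of inner vertices of its path. Then $m(I_e)$ is even. Give $e$ the twist $\kappa(I_e)$. If all vertices of $I_e$ are tight, label $e$ R when $|I_e|$ is even (possibly zero) and L when it is odd. Label every other edge F.

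A proper signing of this model extends to $B$ as follows.

- On an R- or L-path of sign $\sigma$, let the inner values alternate between $\sigma$ and $3\sigma$. Both alternations fail only if the edge is a conflict in the model.
- On an F-path, first weight $I_e$ uniformly. Its plain vertices have even values, so they cannot conflict with tight vertices or with the ends. Each maximal run of tight vertices is adjacent to at most one end of the path. Choose its values alternately, starting at that end if there is one. Finally choose the values of the free vertices.

So $H$ is bad. Lemma 6 gives a twin pair of $H$, which is a twin pair of $B$. This is a contradiction. ∎

Call a strand *tight* if all its vertices are tight.

**Proposition 9.** *Let $B$ be a bad 2-connected network.*

(a) *There are no special vertices. The main vertices can be partitioned into twin pairs and pairs of adjacent vertices of degree 2, so that identifying each pair gives an odd cactus.*

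(b) *Every nonadjacent twin pair has degree 3 and at least two tight strands.*

*Proof.* (a) We use induction on $|E|-|V|$. Note that $\kappa_p\kappa_q=-1$ for plain vertices of equal degree on opposite sides.

If $B$ has no twin pair, apply Lemma 8 and take any perfect matching of the plain vertices. By (1), its number $j$ of edges is odd. The quotient is a cycle of odd length $|V|-j$ with loops attached.

Now let $\{p,q\}$ be a twin pair. For a strand $D$ with boundary edges $px$ and $qy$, form a network $B_D$ from $B[D]$ by adding a path
$$x,\ z,\ p',\ q',\ z',\ y,$$
where $z,z'$ are free and $p',q'$ are plain. This network is bipartite and 2-connected, and it has smaller $|E|-|V|$.

In a proper weighting of $B_D$, the inequality $s(p')\ne s(q')$ forces opposite signs on $xz$ and $z'y$. Lemma 4 would then extend the weighting of $D$ to a proper weighting of $B$. So $B_D$ is bad, and induction applies. In its partition, $p'$ must be paired with $q'$.

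Take $\{p,q\}$ together with the pairs lying inside the strands. A twin pair of $B_D$ remains a twin pair of $B$: only one of its strands changes, and (1) gives the required $m$ and $\kappa$ for that strand.

In the cactus of $B_D$, shrink $z,\{p',q'\},z'$ to one vertex and delete the edges among them. This shortens one cycle by 2. Identify these new vertices over all strands, and add a loop for each $pq$-edge. The result is the quotient of $B$, and it is an odd cactus.

(b) Let $\{p,q\}$ be a nonadjacent twin pair of degree $k$, and suppose the assertion fails. If $k\ge4$, make all boundary edges of the strands positive, so that $s(p)=s(q)=k$. If $k=3$, give two non-tight strands positive boundary signs and the third negative boundary signs, so that $s(p)=s(q)=1$. We extend these signs to each strand $D$ without conflict.

Suppose all vertices of $D$ have degree 2. If $k\ge4$, or if $D$ is tight with negative signs, a uniform weighting works, with suitable values at free vertices. Otherwise weight $D$ like an F-path in Lemma 8.

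Suppose instead that $D$ has a vertex of larger degree. Walk from $p$ into $D$ up to the first such vertex $p'$. By (a), it lies in a twin pair $\{p',q'\}$, and $q'\in D$ because $|\delta(D)|=2$. Let $D^*$ be the strand of this pair containing $p$ and $q$, and put $Z=V\setminus D^*$.

Then $D$ is the disjoint union of $Z$, the path $D_1$ walked between $p$ and $p'$, and a set $D_2$ lying between $q'$ and $q$. Each $D_i$ is empty, or is connected with two boundary edges. By (a), $m(D_1)$ is even. By (1), $m(Z)$ is even and $\kappa(Z)=-1$. So $m(D_2)$ is even too.

Start with a uniform weighting of $D$. The two boundary signs of $Z$ are opposite. Keeping all boundary signs, reweight $D_1$ uniformly with the type of $p$ and $D_2$ uniformly with the type of $q$. By Lemma 4, reweight $Z$ so that neither of its boundary edges is a conflict.

We have obtained a proper weighting of $B$, a contradiction. ∎

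## 6. Necessity

Let $G$ be connected, bipartite and bad. By (1), its order is even and $\kappa(V(G))=-1$.

A *branch* at $v$ is a component of $G-v$. It is *even* or *odd* according to its order. It is *neutral* if it is even, has exactly two boundary edges, and has $\kappa=-1$. A neutral branch has uniform weightings of both types, and all of them contribute 0 to $s(v)$.

Consider a branch with $k\ge2$ boundary edges. By Lemma 3, a uniform weighting of type $\tau$ prescribes only the product of these $k$ signs. So the contribution to $s(v)$ can always be made nonnegative. If $k\ge3$, or if $k=2$ and the prescribed product is $+1$, call the branch *flexible for $\tau$*. It then has at least two possible contributions, including a positive one. Otherwise its contribution is 0. A branch with $k\ge2$ that is flexible for neither type is neutral.

### Bridges

**Lemma 10.** *At a vertex incident with a bridge, every branch is either neutral, or odd and attached by a bridge. Every bridge tree belongs to $\mathcal C$.*

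*Proof.* Let $uv$ be a bridge, and let $A\ni u$ and $A'\ni v$ be the components of $G-uv$. By Lemma 3 and negation, $A'$ has a proper weighting for either sign of $uv$. Since $G$ is bad, all proper weightings of $A$ with a given sign on $uv$ give $u$ the same value.

If $|A|$ were even, both uniform types would occur with the same sign on $uv$, giving two values. So $|A|$ and $|A'|$ are odd. Each uniform type on $A$ occurs for one of the signs. A branch at $u$ that is flexible for this type would again give two values. This proves the first assertion.

A proper weighting of a bridge tree would extend to $G$, by giving each neutral branch at a tree vertex the type of that vertex. So every bridge tree is bad, and Theorem A applies. ∎

This proves (A).

### The network of a block

Let $B$ be a block. For $v\in V(B)$, let $D_v$ be the branch at $v$ containing $B-v$, and let $G_v=V(G)\setminus D_v$. The sets $G_v$ partition $V(G)$. Suppose for now that
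$$\text{every even }D_v\text{ is neutral.} \tag{2}$$
We turn $B$ into a network.

**Vertices with $D_v$ even.** Such a vertex has degree 2 in $B$. Let $O_v$ be the set of values of $v$ in proper weightings of $G_v$ in which both edges of $B$ at $v$ are positive. The set $G_v$ has even order and $\kappa(G_v)=1$. So uniform weightings of both types contribute to $O_v$.

We claim that either $|O_v|\ge3$, or $O_v=\{1,3\}$ and $v$ is incident with exactly one bridge. A branch that is flexible for some type gives a third value. So suppose that all branches at $v$ are neutral or attached by bridges. Some branch is odd, so by Lemma 10 the vertex $v$ has one or three bridges. With one bridge, the two uniform values are 1 and 3, and the claim follows.

With three bridges, changing the uniform type reverses all three bridge signs. The two uniform values are therefore $\{1,3\}$ or $\{-1,5\}$. Weight the $i$th bridge branch uniformly with its bridge positive, and let $x_i$ be the value of the neighbour of $v$ in it. Lemma 10 gives $|x_i|\le3$. We may negate these three weightings independently and then give the neutral branches the type of $v$. Thus:

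- $5\in O_v$;
- $3\in O_v$, unless at least two $x_i$ equal $3$ or all equal $-3$;
- $1\in O_v$, unless at least two $x_i$ equal $-1$ or all equal $1$.

The two exceptions are incompatible. Together with the uniform values, this gives $|O_v|\ge3$ and proves the claim.

Declare $v$ free if $|O_v|\ge3$, and tight otherwise.

**Vertices with $D_v$ odd.** By Lemma 10, $v$ is incident with no bridge. Declare $v$ plain if all its other branches are neutral, and special otherwise.

For a special $v$ and each type $\tau$, take the set of possible total contributions of the other branches, all weighted uniformly with type $\tau$. These branches have even total order, so the product of their boundary signs does not depend on $\tau$. All the contributions are therefore congruent modulo 4. The two types of $v$ then correspond to the two values of the product $\varepsilon$ of its signs in $B$. We use this correspondence to name our two sets $A_v(\varepsilon)$.

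Each set is $\{0\}$, or has at least two elements including a positive one. The latter holds for at least one of the sets. It remains to check the reach condition.

- If one set is $\{0\}$, the other contains a number at least 4. Either $\varepsilon$ is possible with $r(v)\ge d_B(v)-2$. So the reach is at least $d_B(v)+2\geq4$.
- Otherwise all-positive signs allow a value above $d_B(v)$. If $d_B(v)=2$, the signs $(+,+)$ and $(-,-)$ also allow two values differing by at least 8. So the reach is at least 4.

**The network is bad.** Suppose it has a proper weighting. At each main vertex $v$, weight the other branches uniformly with the type of $v$ and the required total contribution. At each tight vertex, use $O_v=\{1,3\}$, negating if necessary. Then process the free vertices one at a time. Each has at least three available values and at most two neighbours in $B$. This gives a proper weighting of $G$, a contradiction.

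**Lemma 11.** *Every even branch of $G$ is neutral.*

*Proof.* Otherwise choose a largest even branch $D$ that is not neutral, say at $w$. By Lemma 10, $w$ is incident with no bridge. Since $G$ has even order, $w$ has an odd branch, and the edges from $w$ to that branch lie in a block $B$. For every $v\in V(B)\setminus\{w\}$, the branch $D_v$ contains $D\cup\{w\}$. By the choice of $D$, condition (2) holds. But $w$ is special in the resulting bad network, contrary to Proposition 9(a). ∎

### The pairing

By Lemma 11, every block defines a bad network. A vertex incident with a bridge is main in no block. Every other vertex has an odd branch, so it is main in some block. It is plain there by Proposition 9(a), so it is main in no other block.

The partitions from Proposition 9(a) therefore combine into a pairing of $G$. Identifying the pairs turns each block into an odd cactus. Blocks and bridges are joined in a tree-like way, so contracting the bridges leaves an odd cactus. This proves (B).

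By Proposition 9(b), each nonadjacent pair $\{p,q\}$ has three strands in its block. So exactly three components of $G-p-q$ are adjacent to both $p$ and $q$. At least two strands are tight. Call the corresponding $p$–$q$ paths *tight arcs*. Any two of them form a ring. It remains to choose the rings disjointly.

**Lemma 12.** *Suppose a nonadjacent pair in a block $B$ has exactly two tight arcs, and $u$ is an inner vertex of one of them. Then $u$ is not tight in any other block $B'$.*

*Proof.* Make $u$ free in the network of $B$. The pair is still a twin pair, but it has only one tight strand. By Proposition 9(b), the new network has a proper weighting. There are no special vertices, so after negation we may assume that both edges at $u$ are positive. The neighbours of $u$ in $B$ have values of absolute value at most 3. Extend the weighting to every $G_v$ with $v\in V(B)\setminus\{u\}$, as before.

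Make the two edges of $B'$ at $u$ positive. Make the bridge at $u$ positive, and weight its branch uniformly. By Lemma 10, the other end of the bridge has value of absolute value at most 3. The remaining branches at $u$ are neutral. Weight them uniformly with the type of the value 5 at $u$.

Now $s(u)=2+2+1=5$, and there is no conflict in the part weighted. So 5 belongs to the set $O_u$ defined for $B'$, and $u$ is not tight in $B'$. ∎

Root the cactus $Q$ at any vertex. Every other vertex has a unique *parent cycle*, namely the cycle through it that leads towards the root. Each cycle is the parent cycle of all but one of its vertices. For a pair with two tight arcs, keep both. For a pair with three, keep two that are not its parent cycle.

Suppose that kept arcs of different pairs share a vertex $u$. They lie in different blocks, since $u$ has degree 2 in each of its blocks. By Lemma 12, both pairs have three tight arcs. Neither arc is the parent cycle of its pair, so both are parent cycles of the cell containing $u$. This is impossible.

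The kept arcs therefore form disjoint rings. This proves (C) and completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2

**Part 1.** Treat each component separately. Depth-first search finds the bridges, the blocks and the parities of all branches. Condition (A) is tested by checking degrees and matching leaves greedily, as in [5].

If $G$ is bad, the pairing of Section 6 can be found as follows. Its twin pairs are exactly the 3-edge-connected components with more than one vertex, which can be computed in linear time [10]. Every remaining vertex without a bridge has a unique odd branch, and it has degree 2 in the corresponding block. Within each block, these vertices induce paths of even order or the whole block, which is then a cycle. On a path the perfect matching is unique. On a cycle either perfect matching works, by the proof of Proposition 9(a).

If this procedure does not produce a pairing, $G$ is not bad. Otherwise $G$ is bad exactly when (A)–(C) hold for this pairing. Condition (B) is tested by a depth-first search of $Q$.

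For (C), check that each nonadjacent pair $\{p,q\}$ lies on exactly three cycles of $Q$ that have one edge at $p$ and one at $q$. When the rings exist, this is equivalent to the component condition, by Section 2. Introduce a Boolean variable for each of these three cycles. Force it to be false unless the cycle is a path of $G$ whose inner vertices each have exactly one bridge. Disjoint rings exist exactly when we can satisfy two requirements:

- at least two of the three variables of each pair are true;
- at most one path with a true variable passes through any inner vertex.

The first requirement is three clauses of size 2. For the second, let $x_1,\dots,x_k$ be the variables at a vertex. Use auxiliary variables $y_i$ and the implications $x_i\to y_i$, $y_i\to y_{i+1}$ and $y_i\to\neg x_{i+1}$. The resulting 2-SAT instance has linear size and can be solved in linear time [1].

**Part 2.** In a bad connected graph, vertices in different cells are separated by two edges, by (B). Vertices of the same bridge tree are separated by one edge. So only the two vertices of a pair can be joined by three edge-disjoint paths. A $K_4$ minor would give a subdivision of $K_4$, whose four branch vertices are pairwise joined in this way.

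**Part 3.** Let $G$ be simple, connected, bipartite and bad. Some vertex of the cactus $Q$ meets at most two non-loop edges. If its cell is a pair, the two vertices have total degree at most 4. If it is a bridge tree, any two of its leaves have total degree at most 4 in $G$. So $G$ has a vertex of degree at most 2.

This proves the assertion for $a+b=0$. Odd multi-cacti are bad, so the case $ab(a+b)\ne0$ follows from [7]. The case $ab=0$ is a theorem of Skowronek-Kaziów [8]; see also [4, 9]. ∎
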